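# Feedback stabilization of arbitrary cavity states with an arbitrarily weak Kerr controller

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear cavity in a coherent feedback loop with a Kerr controller is known to show antibunching when the drive is weak and the Kerr coefficient $\chi$ exceeds the losses. Here we prove that the same two-cavity loop, supplied with squeezed vacuum, a parametric pump and finitely many continuous tones, can hold the linear cavity arbitrarily close to any prescribed pure state. This is true for every ratio of $\chi$ to the intrinsic loss rate $\kappa$. The state is reached from every initial condition, is kept for unlimited time, and survives static tuning errors. The controller stores $O(\kappa/\chi)$ photons, whereas displacement-based protocols use of order $(\kappa/\chi)^2$ photons to produce transient states. A bound on Wigner negativity shows that this scaling is optimal among networks of bounded size that reach a nearly pure non-Gaussian state within a bounded number of damping times.

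## I. INTRODUCTION

Coherent feedback steers a quantum system by routing its output field through a second quantum system and back, with no measurement in between [1–3]. If part of the loop is nonlinear, a linear cavity can acquire nonlinear dynamics [4]. Liu *et al.* [5] studied a minimal circuit of this kind, a linear resonator in a loop with a Kerr resonator. They found bistability in a mean-field treatment and photon antibunching under weak driving. This antibunching has two limitations. It relies on a Kerr coefficient $\chi$ larger than the decay rates, and the linear cavity stays close to the vacuum.

Other approaches remove one limitation or the other. With a strongly nonlinear element, such as an atom or a transmon, reservoir engineering stabilizes Fock states and cat states [6–9]. With $\chi$ far below the loss rate $\kappa$, unconventional photon blockade gives antibunching [10], which can last for several cavity lifetimes [11]. Its states, however, are essentially Gaussian [12].

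Non-Gaussian states can be obtained for $\chi\ll\kappa$ by strongly displacing the cavity field. Roberts and Clerk found a steady state that is exactly blockaded in a displaced frame [13]. It has single-photon probability at most $1/2$, has no Wigner negativity, and is destroyed by exponentially small tuning errors [14]. Lingenfelter *et al.* used the same mechanism in a pulsed single-photon protocol with about $(\kappa/\chi)^2$ intracavity photons [14]. Yuan *et al.* extended it to arbitrary gates on finitely many levels [15]. These states are transient, and an imperfectly tuned cavity eventually escapes to a bright state [14]. We know of no earlier result that holds a Fock state, or a general state, for unlimited time when $\chi\ll\kappa$.

In this paper we prove that the loop of Ref. [5] can do so. Any pure state of the linear cavity can be made a global attractor, up to an arbitrarily small error, with $O(\kappa/\chi)$ photons in the controller. We also prove a lower bound of the same order, for networks of bounded size and bounded total damping.

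Several ingredients are known. Squeezing amplifies a Kerr nonlinearity faster than it amplifies loss noise, as used for gates in Ref. [16] and for qubits in Ref. [17]. A matched squeezed input cools the squeezed mode [18]. A double pass with a sign change turns a field-mediated coupling into a Hamiltonian one [19]. Frequency combs have been used to pump Fock ladders [8], and the general theory of dark states is given in Ref. [20]. Our contributions are the stabilization scheme built from these parts, the proof of its global convergence on the full Fock space, and the lower bound. The suppression of quantum phase-space effects by noise has been studied by other methods in Refs. [21,22].

Section II recalls the tools we need, and Sec. III describes the feedback circuit. Section IV treats the semiclassical regime, where the Wigner function must stay nearly positive. Section V treats the quantum regime and contains the main result, Theorem 2. Section VI discusses the limitations. Supporting derivations are collected in the appendices.

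## II. PRELIMINARIES

We set $\hbar=1$ and write $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. A component coupled to a traveling field is described by a triple $(S,L,H)$. Feeding the output of $(1,L_1,H_1)$ into $(1,L_2,H_2)$ gives [2]

$$
\Big(1,\;L_1+L_2,\;H_1+H_2+\tfrac1{2i}(L_2^\dagger L_1-L_1^\dagger L_2)\Big).\tag{1}
$$

The same rule holds for a broadband squeezed-vacuum input. With squeezing parameter $r$ and a suitable phase, the dissipator $\mathcal D[L]$ is then replaced by $\mathcal D[uL-vL^\dagger]$, where $u=\cosh r$ and $v=\sinh r$ [23].

For $M$ modes, the Wigner function of a Hermitian trace-class operator $X$ satisfies

$$
|W_X|\le\pi^{-M}\|X\|_1,\qquad \int W_X^2=(2\pi)^{-M}\,{\rm Tr}X^2 .\tag{2}
$$

Let $W_-=\max(-W_\rho,0)$. We measure the negativity of a state $\rho$ by

$$
\nu(\rho)^2=(2\pi)^M\int W_-^2 .\tag{3}
$$

Equation (2) gives $|\nu(\rho)-\nu(\rho')|\le\|\rho-\rho'\|_1$. A pure state has $\nu>0$ unless it is Gaussian [24]. For example, $\nu(|1\rangle)^2=1-2/e$.

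Our master equations consist of a Kerr term, a Hamiltonian of degree at most two, and linear Lindblad operators. The Kerr term conserves the total photon number, so each moment of that number grows at most exponentially. By the standard non-explosion argument [25], the evolution is trace preserving and keeps all moments finite. We calculate with states whose moments are all finite. Their Wigner functions are Schwartz functions, which justifies the integrations by parts below.

## III. COHERENT FEEDBACK WITH A WEAK KERR CONTROLLER

Let $a$ be the mode of the linear cavity and $c$ the mode of the Kerr controller. As in Ref. [5], a traveling field meets $a$, then $c$, and then $a$ again. We make the two passes through $a$ equal in strength and opposite in sign:

$$
L_1=i\sqrt{\gamma_f}\,a,\qquad L_2=\sqrt\Gamma\,c,\qquad L_3=-L_1 .
$$

Applying Eq. (1) twice gives the Lindblad operator $\sqrt\Gamma c$ and the coupling $g(a^\dagger c+c^\dagger a)$, with $g=\sqrt{\Gamma\gamma_f}$. The linear cavity is thus shielded from the noise of the traveling field. We take this field to be squeezed vacuum, so that it damps the mode

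$$
b=uc-vc^\dagger,\qquad c=ub+vb^\dagger .\tag{4}
$$

Both cavities also lose photons to the ordinary vacuum. The controller has an intrinsic loss rate $\kappa$. The linear cavity has an intrinsic loss rate $\gamma_0$, which an output port raises to a total rate $\gamma\ge\gamma_0$.

The controller is driven by a parametric pump $\lambda$ and by one- and two-photon tones. In the frame rotating at half the pump frequency,

$$
\dot\rho=-i[H_0+V(t),\rho]+\Gamma\mathcal D[b]\rho+\kappa\mathcal D[c]\rho+\gamma\mathcal D[a]\rho,\tag{5}
$$

$$
H_0=\Delta_sa^\dagger a+\Delta_cc^\dagger c+\lambda(c^2+c^{\dagger2})+\chi c^{\dagger2}c^2+g(a^\dagger c+c^\dagger a),
$$

$$
V(t)=\alpha_1(t)c^\dagger+\alpha_2(t)c^{\dagger2}+{\rm h.c.}
$$

The constants $\chi$, $\kappa$ and $\gamma_0$ are fixed by the hardware. All other parameters belong to linear elements and may be chosen. We write $n_a$, $n_b$, $n_c$ for the number operators, and $|n,j\rangle$ for the state with $n_a=n$ and $n_b=j$.

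## IV. WEAK-KERR FEEDBACK NETWORKS: SEMICLASSICAL REGIME

We first ask how strongly the controller must be excited before any Wigner negativity can build up. The answer applies to a class of networks much wider than Eq. (5).

Consider $M$ modes, one of which has the Kerr term $\chi c^{\dagger2}c^2$ and the loss $\kappa\mathcal D[c]$. Allow any further Hamiltonian of degree at most two and any further linear Lindblad operators, with piecewise continuous time dependence. Define the net damping rate and its accumulated value by

$$
\Lambda(t)=\sum_L[L,L^\dagger],\qquad \Theta(t)=\int_0^t\max(\Lambda,0)\,dt' ,
$$

where the sum includes $L=\sqrt\kappa c$. For Eq. (5), $\Lambda=\Gamma+\kappa+\gamma$.

**Theorem 1.** *Suppose that the initial Wigner function is nonnegative and that the standard deviation of $n_c$ is at most $\Delta n$ during $[0,t]$. Then*

$$
\nu(\rho(t))^2\le 2^{M+1}e^{\Theta(t)}\,\frac{|\chi|\,\Delta n}{\kappa}.\tag{6}
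$$

*Proof.* Write $c=(x+ip)/\sqrt2$, $\nabla_c=(\partial_x,\partial_p)$ and $\partial_\varphi=x\partial_p-p\partial_x$. The Weyl symbol of $c^{\dagger2}c^2$ is $(x^2+p^2)^2/4$ plus terms of degree at most two. The Moyal expansion therefore stops at third order, and

$$
\partial_tW=-\nabla\!\cdot\!(wW)+\nabla\!\cdot\!(D\nabla W)+\tfrac14(\kappa-\chi\partial_\varphi)\nabla_c^2W .\tag{7}
$$

Here $w$ is the classical drift, including the Kerr force, and $\nabla\cdot w=-\Lambda$. The matrix $D(t)\ge0$ is constant in phase space. It collects the diffusion from all channels except $\kappa\mathcal D[c]$.

The function $\partial_\varphi W$ is the Wigner function of $-i[n_c,\rho]$. By the Cauchy–Schwarz inequality,

$$
\|[n_c,\rho]\|_1\le2\|(n_c-\langle n_c\rangle)\rho^{1/2}\|_2\le2\Delta n .
$$

We may assume $\chi\neq0$ and $\Delta n>0$. Put

$$
\eta(t)=e^{\Theta(t)}\frac{|\chi|\Delta n}{\pi^M\kappa},\qquad y=\frac W\eta .
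$$

Equation (2) then gives $|\chi\,\partial_\varphi y|\le2\kappa$ everywhere. We will show that

$$
\mathcal F=\eta\int\Phi(y),\qquad \Phi(y)=e^{-y}-1+y,
$$

does not increase.

Rotation invariance gives $\nabla_c(\partial_\varphi y)\cdot\nabla_cy=\frac12\partial_\varphi|\nabla_cy|^2$. Integrating by parts three times, we obtain

$$
\int\Phi'(y)\,\partial_\varphi\nabla_c^2y=-\int\Phi''(y)\,\partial_\varphi y\,\nabla_c^2y=\frac12\int\Phi'''(y)\,\partial_\varphi y\,|\nabla_cy|^2 .
$$

Since $\Phi''=-\Phi'''=e^{-y}$, Eq. (7) yields

$$
\begin{aligned}
\dot{\mathcal F}={}&(\Lambda\eta-\dot\eta)\int(y\Phi'-\Phi)-\eta\int e^{-y}\,\nabla y\cdot D\nabla y\\
&-\frac\eta8\int e^{-y}(2\kappa-\chi\partial_\varphi y)|\nabla_cy|^2 .
\end{aligned}\tag{8}
$$

Convexity and $\Phi(0)=0$ imply $y\Phi'-\Phi\ge0$, and $\dot\eta\ge\Lambda\eta$ by construction. Hence all three terms are nonpositive.

For $y\ge0$ we have $0\le\Phi(y)\le y$, so $\mathcal F(0)\le1$. For $y\le0$ we have $\Phi(y)\ge y^2/2$. Therefore $\int W_-^2\le2\eta\mathcal F\le2\eta$, which is Eq. (6). ∎

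Suppose that a network ends within trace norm $\nu(\psi)/2$ of a non-Gaussian pure state $\psi$, with its other modes in a pure Gaussian state. Theorem 1 then requires

$$
\Delta n\ge2^{-M-3}e^{-\Theta}\,\nu(\psi)^2\,\frac{\kappa}{|\chi|}.\tag{9}
$$

If the other modes end instead in an arbitrary state $\sigma$, a similar bound follows from

$$
\nu(\psi\otimes\sigma)^2\ge\min\{\nu(\psi)^2,1-\nu(\psi)^2\}\,{\rm Tr}\,\sigma^2 .
$$

This inequality is obtained by splitting each Wigner factor into its positive and negative parts.

A displaced few-photon state has $\Delta n=O(\langle n_c\rangle^{1/2})$. Equation (9) thus explains the $(\kappa/\chi)^2$ photons of Ref. [14]. A squeezed vacuum has $\Delta n$ of order $\langle n_c\rangle$, so it might succeed with only $\kappa/|\chi|$ photons. We now show that it does.

## V. WEAK-KERR FEEDBACK NETWORKS: QUANTUM REGIME

For a pure state $\psi$ of the linear cavity, let $\Psi(t)$ be the projector onto $e^{-i\Delta_sn_at}\psi\otimes|0\rangle_b$. This is the target state, stationary in the frame of the cavity, with the controller in its squeezed vacuum.

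**Theorem 2.** *For every pure state $\psi$ and every $\epsilon>0$ there is a constant $C=C(\psi,\epsilon)$ with the following property. For all $\chi\ne0$, $\kappa>0$ and $\gamma_0\ge0$, the remaining parameters of Eq. (5) can be chosen, with finitely many tones, so that:*

*(a) For every initial state, $\limsup_{t\to\infty}\|\rho(t)-\Psi(t)\|_1\le\epsilon$.*

*(b) For the initial state $|0,0\rangle$, we have $\|\rho(t)-\Psi(t)\|_1\le\epsilon$ for all $t\ge C/(\Gamma+\kappa+\gamma)$, and at all times*

$$
\langle n_c^2\rangle^{1/2}\le C\Big(1+\frac{\kappa}{|\chi|}+\sqrt{\frac{\gamma_0}{|\chi|}}\Big).\tag{10}
$$

*(c) Statements (a) and (b) remain true, with the same $\Psi(t)$, if each of $\Delta_s,\Delta_c,\lambda,g$ has a static error of size at most $\kappa$.*

The mechanism is as follows. Squeezing raises the anharmonicity of $b$ to order $\chi u^4$, but raises the intrinsic noise only to order $\kappa u^2$. The linear cavity is tuned to the $1\leftrightarrow2$ transition of $b$, so it is undisturbed while $b$ is in its ground state. Pairs of tones excite the controller unless neighboring Fock amplitudes of the cavity have prescribed ratios. The target is then the only dark state. An energy inequality rules out escape to a bright state.

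**Choice of parameters.** Complex conjugation of Eq. (5) reverses the sign of the Hamiltonian, so we may assume $\chi>0$. It suffices to treat targets of the form

$$
\psi=\sum_{n=0}^d\psi_n|n\rangle,\qquad\psi_d\ne0,\qquad\psi_{n-1}=\xi_n\psi_n\quad(1\le n\le d),\tag{11}
$$

with $d\ge1$ and complex $\xi_n$. These states are dense, because they include every finite superposition with no vanishing coefficient. They also include the Fock state $|d\rangle$, for which all $\xi_n=0$.

Until the end of the proof we use units with $\Gamma=1$. Define

$$
\tau=v/u,\qquad\tilde c=c/u=b+\tau b^\dagger,\qquad P=\tilde c^{\dagger2}\tilde c^2,\qquad N=n_a+n_b .
$$

The design is specified by positive numbers $f,\gamma,J,K,\Omega,\theta$, which will not depend on $\tau$. Put

$$
K'=\frac{K}{1+4\tau^2+\tau^4},\qquad\Omega'=\Omega-K'(8\tau^2+4\tau^4).
$$

We require

$$
\chi u^4=K',\qquad\kappa u^2\le\theta\le1,\qquad\gamma_0\le\gamma\le\tfrac12,\tag{12}
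$$

and choose

$$
\Delta_c=\Omega'(u^2+v^2),\quad\lambda=-\Omega'uv,\quad\Delta_s=\Omega+2K,\quad g=\frac J{\sqrt2\,u}.\tag{13}
$$

The tones are $\alpha_1=u^{-1}F_1e^{-i\Omega t}$ and $\alpha_2=u^{-2}F_2e^{-2i(\Omega+K)t}$, where

$$
F_1=-\sqrt2f\sum_{n=1}^d\xi_ne^{-iJ\sqrt n\,t},\qquad F_2=f\sum_{n=1}^de^{-iJ\sqrt n\,t}.\tag{14}
$$

After dropping a constant, the Hamiltonian becomes

$$
\begin{aligned}
H_0&=\Omega'n_b+(\Omega+2K)n_a+K'P+\tfrac J{\sqrt2}(a^\dagger\tilde c+\tilde c^\dagger a)+\delta H,\\
V&=F_1e^{-i\Omega t}\tilde c^\dagger+F_2e^{-2i(\Omega+K)t}\tilde c^{\dagger2}+{\rm h.c.}
\end{aligned}\tag{15}
$$

Here $\delta H$ contains the errors allowed in (c). It is quadratic in $a$, $b$ and their adjoints, with coefficients at most $6\kappa u^2\le6\theta$. The intrinsic loss is $\kappa u^2\mathcal D[\tilde c]$. Thus every coefficient is bounded uniformly in $0\le\tau<1$, and so are all the estimates below.

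**Absence of escape.** The following bound holds for the exact dynamics (see Appendix B).

**Lemma 1.** *There is an absolute constant $f_0>0$ with the following property. Suppose that $|F_1|+|F_2|\le f_0$ at all times, and that $\Omega$ exceeds a threshold depending only on $J,K,\gamma$. Then every state with finite moments satisfies, after a finite time $t_1$,*

$$
\langle N\rangle\le3+8/\gamma,\qquad\langle P\rangle\le(9+24/\gamma)\,\Omega/K .\tag{16}
$$

*For the initial state $|0,0\rangle$ one may take $t_1=0$.*

**Reduced dynamics.** Let $\mathcal L_1(t)$ be the generator of Eq. (5) without $\kappa\mathcal D[c]$ and $\delta H$. It contains three frequency scales, $(\Omega_1,\Omega_2,\Omega_3)=(\Omega,K,J)$. They belong to the mutually commuting operators

$$
h_1=N,\qquad h_2=n_b(n_b-1)+2n_a,\qquad h_3=a^\dagger|1\rangle\langle2|+{\rm h.c.}
$$

Single-index projectors and transition operators act on $b$. The nonzero eigenvalues of $h_3$ are $\pm\sqrt n$, with eigenvectors

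$$
|n,\pm\rangle=\frac{|n,1\rangle\pm|n-1,2\rangle}{\sqrt2},\qquad n\ge1 .
$$

Appendix A constructs generators $\mathcal L_2,\mathcal L_3,\mathcal L_4$ such that, for $k=1,2,3$, the generator $\mathcal L_k$ takes the form

$$
\mathcal L_{k+1}(t)+\sum_{\omega\ne0}e^{i\Omega_k\omega t}\mathcal G_\omega(t)\tag{17}
$$

in the interaction picture of $\Omega_kh_k$. Neither $\mathcal L_{k+1}$ nor $\mathcal G_\omega$ depends on $\Omega_k$. On matrices supported in $N\le R$, only finitely many terms act. These terms and their time derivatives are bounded uniformly in $t$, and they enlarge the support to at most $N\le R+4$.

The last generator is time independent:

$$
\begin{aligned}
\mathcal L_4&=-i[H_4,\cdot\,]+\sum_{L,\omega}\mathcal D[L_\omega],\\
H_4&=f\sum_{n=1}^d|n,+\rangle\big(\langle n-1,0|-\xi_n\langle n,0|\big)+{\rm h.c.}
\end{aligned}\tag{18}
$$

Here $L$ runs over $\sqrt\gamma a$ and $b_j=\sqrt j\,|j-1\rangle\langle j|$ with $j\geq1$. The components are $L_\omega=\sum_e\Pi_{e-\omega}L\Pi_e$, where $\Pi_e$ are the spectral projectors of $h_3$. By Eq. (11), $H_4$ annihilates $\psi\otimes|0\rangle$. Appendix C proves that this state attracts all others, up to the effect of $\gamma$.

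**Lemma 2.** *There are constants $C_\psi$ and $\mu>0$, depending only on $\psi$ and $f$, with the following property. If a state $\sigma$ is supported in $N\le R$, with $R\ge d$, then $e^{t\mathcal L_4}\sigma$ is supported in $N\le R+1$, and*

$$
\|e^{T\mathcal L_4}\sigma-\Psi(0)\|_1\le2\sqrt R\,e^{-\gamma T/4}+C_\psi(e^{-\mu T/2}+\gamma).\tag{19}
$$

To return from $\mathcal L_4$ to the exact dynamics, we use approximate solutions. The *defect* of a function $\sigma(t)$ for a generator $\mathcal L$ is $\sup_t\|\dot\sigma-\mathcal L\sigma\|_1$.

**Lemma 3.** *Let $\sigma(t)$ be supported in $N\le R$, with $\sigma$ and $\dot\sigma$ bounded independently of $\Omega_k$. Put $U_k=e^{-i\Omega_kh_kt}$ and*

$$
\sigma'=U_k\Big(\sigma+\sum_{\omega\ne0}\frac{e^{i\Omega_k\omega t}}{i\Omega_k\omega}\,\mathcal G_\omega\sigma\Big)U_k^\dagger .\tag{20}
$$

*Then $\sigma'$ is supported in $N\le R+4$, and $\|\sigma'-U_k\sigma U_k^\dagger\|_1=O(1/\Omega_k)$. The defect of $\sigma'$ for $\mathcal L_k$ exceeds that of $\sigma$ for $\mathcal L_{k+1}$ by at most $O(1/\Omega_k)$.*

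*Proof.* Work in the interaction picture. The sum in Eq. (20) is finite and of size $O(1/\Omega_k)$. Differentiating its exponentials gives $\sum_\omega e^{i\Omega_k\omega t}\mathcal G_\omega\sigma$, which cancels the oscillating part of Eq. (17) acting on $\sigma$. Apart from $\dot\sigma-\mathcal L_{k+1}\sigma$, every remaining term is a bounded quantity divided by $\Omega_k$. ∎

**Proof of Theorem 2.** Let $\delta=\epsilon/5$. Replace $\psi$ by a state of the form (11), at a cost of at most $\delta$ in trace norm. Fix $f>0$ so small that $|F_1|+|F_2|\le f_0$. Then make the following choices in order.

1. Choose $\gamma\le1/2$ with $C_\psi\gamma\le\delta/2$.

2. Choose $R\ge d$ with $2\sqrt{(3+8/\gamma)/R}\le\delta$. For any $t_0\ge t_1$, Eq. (16) and Markov's inequality will then place $\rho(t_0)$ within $\delta$ of its normalized projection $\sigma_0$ onto $N\le R$.

3. Choose $T$ so that the right side of Eq. (19) is at most $\delta$.

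4. Put $U=U_1U_2U_3$. Let $\sigma(t)$ solve $\dot\sigma=\mathcal L_4\sigma$ on $[t_0,t_0+T]$, starting from $U(t_0)^\dagger\sigma_0U(t_0)$. Apply Lemma 3 with $k=3$, then $k=2$, then $k=1$. At each step take the new scale $J$, $K$ or $\Omega$ large enough, given the earlier ones. Take $\Omega$ also above the threshold of Lemma 1. This produces a function $\hat\sigma(t)$ supported in $N\le R+13$. We can arrange that it lies within $\delta/3$ of $U\sigma U^\dagger$ and has defect at most $\delta/(3T)$ for $\mathcal L_1$.

5. Choose $\theta$ so small that $\kappa u^2\mathcal D[\tilde c]$ and $\delta H$ add at most $\delta/T$ to the defect. This is possible because $\hat\sigma$ is bounded and supported in a fixed finite block.

All bounds used here are uniform in $t_0$, $\sigma_0$ and $\tau$. The choices therefore depend only on $\psi$ and $\epsilon$.

The exact propagator is a contraction in trace norm. Duhamel's formula gives

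$$
\|\rho(t_0+T)-\hat\sigma(t_0+T)\|_1\le\big(\delta+\tfrac\delta3\big)+\big(\tfrac\delta3+\delta\big).
$$

On the sector $n_b=0$, the operator $U(t)$ acts as $e^{-i\Delta_sn_at}$. Hence $\hat\sigma(t_0+T)$ is within $\delta/3+\delta$ of $\Psi(t_0+T)$. Adding the cost of replacing $\psi$, we obtain

$$
\|\rho(t)-\Psi(t)\|_1\le\epsilon\qquad\text{for all }t\ge t_1+T .\tag{21}
$$

A general initial state can be approximated in trace norm by states with finite moments. Contractivity then gives (a).

It remains to satisfy Eq. (12). Restore physical units for $\chi,\kappa,\gamma_0$, keeping the six design numbers dimensionless. The first condition sets $\Gamma=\chi u^4/K'\ge\chi u^4/K$. The other two hold if

$$
u^2=\max\Big\{1,\;\frac{K\kappa}{\theta\chi},\;\Big(\frac{K\gamma_0}{\gamma\chi}\Big)^{1/2}\Big\}.\tag{22}
$$

For the initial state $|0,0\rangle$ we have $t_1=0$, and the total damping rate is at most $3\Gamma$. Equation (21) therefore gives the time bound in (b). Also $n_c^2\le2c^{\dagger2}c^2+1=2u^4P+1$, so Eqs. (16) and (22) give Eq. (10). The error term $\delta H$ was included throughout, which proves (c). ∎

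**Consequences.** For $\psi=|1\rangle$, a single two-photon tone suffices. At all late times the photon-number probabilities of the linear cavity obey $p_1\ge1-\epsilon/2$ and $\sum_{n\ge2}p_n\le\epsilon/2$. The coincidence ratio $2p_2/p_1^2$, which is the weak-drive form of $g^{(2)}(0)$ used in Ref. [5], is therefore $O(\epsilon)$. It is now obtained with nearly unit single-photon probability and for any $\chi/\kappa$. The Wigner function at the origin is at most $-(1-\epsilon)/\pi$.

Next let $\psi$ be non-Gaussian, $\epsilon\le\nu(\psi)/2$, and $|\chi|,\gamma_0\le\kappa$. Starting from a Gaussian state, the loop reaches the target with $M=2$, $\Theta=C$ and $\Delta n\le3C\kappa/|\chi|$. By Eq. (9), every network with bounded $M$ and $\Theta$ needs $\Delta n$ of this order. Within that class, the optimal cost is therefore proportional to $\kappa/|\chi|$.

## VI. CONCLUSIONS

We have shown that a Kerr controller of any nonzero strength can keep a lossy linear cavity in an arbitrary pure state, to any accuracy and from any initial condition. The photon number needed in the controller grows only linearly in $\kappa/|\chi|$. Fluctuations of this size are also necessary for appreciable Wigner negativity, under the conditions of Theorem 1.

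These results concern the model (5), and they have several limitations.

- The constant $C(\psi,\epsilon)$ is not optimized, and the nested frequency scales make it large.
- The savings in photon number are paid for with linear resources. The pump strength and detuning grow as $\kappa(\kappa/\chi)^2$, and they must remain within the range of validity of the single-mode description.
- We assumed a lossless loop and a pure squeezed input. A fractional injection loss $\ell$ adds $\ell\Gamma$ to $\kappa$, so the construction needs $\ell=O(|\chi|/\kappa)$. Alternatively, the cavities could be coupled directly and $\mathcal D[b]$ generated locally by reservoir engineering [26].
- Convergence is proved in trace norm. This controls photon-number probabilities, but not unbounded moments such as the untruncated $g^{(2)}(0)$.
- We do not know whether the factors $2^M$ and $e^\Theta$ in Eq. (6) can be reduced. Very large or very slow networks are not excluded from doing better.

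## APPENDIX A: SQUEEZING-INDUCED NONLINEARITY

We derive the three decompositions (17). The identity

$$
n_b=(u^2+v^2)n_c-uv(c^2+c^{\dagger2})+v^2
$$

turns Eq. (13) into Eq. (15). Since $\tilde c^2=b^2+\tau(2n_b+1)+\tau^2b^{\dagger2}$, the part of $P$ that commutes with $N$ is

$$
\begin{aligned}
&n_b(n_b-1)+\tau^2(2n_b+1)^2+\tau^4(n_b+1)(n_b+2)\\
&\quad=(1+4\tau^2+\tau^4)\,n_b(n_b-1)+(8\tau^2+4\tau^4)\,n_b+\tau^2+2\tau^4 .
\end{aligned}
$$

After multiplication by $K'$, the term linear in $n_b$ cancels $(\Omega'-\Omega)n_b$. In the interaction picture of $\Omega N$, the terms that do not oscillate with $\Omega$ are thus

$$
H_2=Kh_2+\tfrac J{\sqrt2}(a^\dagger b+b^\dagger a)+\big(F_1b^\dagger+F_2e^{-2iKt}b^{\dagger2}+{\rm h.c.}\big).
$$

The dissipators $\mathcal D[b]+\gamma\mathcal D[a]$ are unchanged. Together with $H_2$ they define $\mathcal L_2$.

In the interaction picture of $Kh_2$, the operators $a^\dagger$, $|j+1\rangle\langle j|$ and $|j+2\rangle\langle j|$ acquire the phases $e^{2iKt}$, $e^{2ijKt}$ and $e^{i(4j+2)Kt}$. The coupling is resonant only on $1\leftrightarrow2$. The tone $F_1$ is resonant only on $0\leftrightarrow1$, and $F_2$ only on $0\leftrightarrow2$. This leaves

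$$
H_3=Jh_3+\big(F_1|1\rangle\langle0|+\sqrt2F_2|2\rangle\langle0|+{\rm h.c.}\big).
$$

The components $b_j$ of $b$ have distinct frequencies, so the nonoscillating dissipator is $\sum_j\mathcal D[b_j]+\gamma\mathcal D[a]$. This defines $\mathcal L_3$.

In the interaction picture of $Jh_3$, the tone $e^{-iJ\sqrt n\,t}$ is resonant only with transitions from the sector $n_b=0$ into $|n,+\rangle$. The relevant matrix elements are

$$
\langle n,+|n,1\rangle=\langle n,+|n-1,2\rangle=1/\sqrt2 .
$$

With Eq. (14), they give $H_4$. Keeping the nonoscillating terms of each dissipator gives $\sum_\omega\mathcal D[L_\omega]$. This is Eq. (18).

## APPENDIX B: DERIVATION OF THE ENERGY BOUND

We prove Lemma 1. Write $H_0=\Omega N+K'P+B$. The operator $B$ is Hermitian and of degree at most two in $a$, $b$ and their adjoints. Its coefficients are bounded in terms of $J$ and $K$. Any such operator is bounded above and below by multiples of $N+1$.

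Let $\mathcal L^\dagger$ be the adjoint of the full generator (5). Because $H_0$ commutes with itself, only $V$ and the dissipators contribute to $\mathcal L^\dagger H_0$. We evaluate their action on $N$, $P$ and $B$ in turn.

For $N$, the dissipators give

$$
-n_b-\gamma n_a+\kappa(v^2-n_b)\le-n_b-\gamma n_a+1 .
$$

The commutator $i[V,N]$ has degree at most two in $b,b^\dagger$, with coefficients $O(f_0)$. For a small absolute constant $f_0$, it is at most $(n_b+1)/2$.

For $P=u^{-4}c^{\dagger2}c^2$, we have $\mathcal D[c]^\dagger P=-2P\le0$. The map $\mathcal D[b]^\dagger$ multiplies a normally ordered monomial of degree $m$ in $b,b^\dagger$ by $-m/2$. Thus $\mathcal D[b]^\dagger P$ equals $-2P$ plus a polynomial of degree at most two with bounded coefficients. For the tones we use

$$
[c^\dagger,c^{\dagger2}c^2]=-2c^{\dagger2}c,\qquad[c^{\dagger2},c^{\dagger2}c^2]=-c^{\dagger2}(4n_c+2).
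$$

As quadratic forms, both operators are bounded by multiples of $(n_c+1)^2\le4(c^{\dagger2}c^2+1)$. Since $|\alpha_1|+|\alpha_2|\le f_0$ and $u\ge1$, a small absolute $f_0$ ensures $i[V,P]\le(P+1)/2$.

For $B$, the tones and dissipators produce another polynomial of degree at most two. Its coefficients are bounded in terms of $J$ and $K$, because $\kappa u^2\le1$.

Adding these contributions and using $\gamma\le1/2$, we find

$$
\begin{aligned}
\mathcal L^\dagger H_0&\le-\gamma(\Omega N+K'P)+\tfrac32\Omega+C_1(N+1)\\
&\le-\tfrac\gamma2H_0-\tfrac\gamma2\Omega N+\tfrac32\Omega+C_2(N+1).
\end{aligned}
$$

The constants $C_1,C_2$ depend only on $J$ and $K$. Enlarge $C_2$ so that $\pm B\le C_2(N+1)$ and $C_2\ge3K$. For $\Omega\ge2C_2/\gamma$, the operator $E=H_0/\Omega$ then satisfies

$$
\mathcal L^\dagger E\le-\tfrac\gamma2E+2,\qquad E+\tfrac12\ge\tfrac12N+\frac{K'}\Omega P .
$$

The first inequality gives $\langle E\rangle\le1+4/\gamma$ for all

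$$
t\ge t_1=(2/\gamma)\ln\max\{\langle E\rangle_{t=0},1\}.
$$

The second inequality, together with $K'\ge K/6$, gives Eq. (16). In the state $|0,0\rangle$ we have $\langle E\rangle\le(3K+C_2)/\Omega\le1$, so $t_1=0$.

## APPENDIX C: DERIVATION OF THE CONVERGENCE TO THE DARK STATE

We prove Lemma 2. Define $Q=n_a+\max(n_b-1,0)$. It commutes with $h_3$ and satisfies $Q\le N\le Q+1$. Each $L_\omega$ preserves $Q$ or lowers it by one, and $H_4$ is supported in the sector $Q\le d$. Thus every sector $Q\le R$ with $R\ge d$ is invariant. This proves the statement about supports.

*Entry into the sector $Q\le d$.* The operators that lower $Q$ are $\sqrt\gamma a$ and $b_j$ with $j\ge2$. For these, $\sum L^\dagger L\ge\gamma Q$. Since $\sum_\omega L_\omega^\dagger L_\omega=\sum_e\Pi_eL^\dagger L\Pi_e$, the same bound holds for their components.

Therefore $Y=\max(Q-d,0)$ obeys $\mathcal L_4^\dagger Y\le-\gamma Y$. At time $T/2$, the probability of $Q>d$ is at most $Re^{-\gamma T/2}$. The state is then within $2\sqrt R\,e^{-\gamma T/4}$ of a state supported in $Q\le d$.

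*Convergence for $\gamma=0$.* Restrict to the finite-dimensional sector $Q\le d$, and let $\mathcal L_4^0$ be the generator at $\gamma=0$. The vector $\psi\otimes|0\rangle$ is annihilated by $H_4$ and by every $L_\omega$. The block of the density matrix orthogonal to this vector thus obeys a closed equation, and its trace does not increase.

Suppose that this trace does not tend to zero for some initial state. A time average of the block then has a nonzero stationary limit. Its support $\mathcal S$ is orthogonal to $\psi\otimes|0\rangle$. As the support of a stationary state, $\mathcal S$ is invariant under every $L_\omega$ and under $G=-iH_4-\frac12\sum L_\omega^\dagger L_\omega$ [20]. We derive a contradiction.

Summing over $\omega$ shows that $\mathcal S$ is invariant under $b_1$ and $b_2$. It therefore contains a nonzero vector $\phi\otimes|0\rangle$, with $\phi\perp\psi$. Every $L_\omega$ annihilates this vector, so

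$$
G(\phi\otimes|0\rangle)=-if\sum_{n=1}^d(\phi_{n-1}-\xi_n\phi_n)\,|n,+\rangle\in\mathcal S .
$$

Some coefficient in this sum is nonzero, since otherwise Eq. (11) would force $\phi\propto\psi$. The component of $b_1$ with $\omega=\sqrt n$ maps $|n,+\rangle$ to $|n,0\rangle/\sqrt2$ and annihilates $|m,+\rangle$ for $m\ne n$. Hence $|n,0\rangle\in\mathcal S$ for some $n$.

If $n<d$, repeat the argument with $\phi=|n\rangle$. The coefficient of $|n+1,+\rangle$ is then nonzero, so $|n+1,0\rangle\in\mathcal S$. By induction $|d,0\rangle\in\mathcal S$, which contradicts $\psi_d\ne0$.

Every state in the sector therefore converges to $\Psi(0)$. In finite dimension this implies

$$
\|e^{t\mathcal L_4^0}X\|_1\le C_0e^{-\mu t}\|X\|_1
$$

for all traceless $X$, with constants $C_0$ and $\mu>0$ that depend only on $\psi$ and $f$.

*Effect of $\gamma$.* On this sector, $\mathcal L_4-\mathcal L_4^0$ has norm at most $2d\gamma$, and its outputs are traceless. For any state $\sigma$ in the sector, Duhamel's formula gives

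$$
\|e^{t\mathcal L_4}\sigma-\Psi(0)\|_1\le2C_0e^{-\mu t}+2dC_0\gamma/\mu .
$$

Applying this bound during the second half of the time interval gives Eq. (19).
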